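# Many rectangles and few isosceles triangles by a random sieve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bennett, Kovač, Nakamura and Oliveira proved that a set of $n$ lattice points can contain $(\log n)^{c/\log\log\log n}$ times more rectangles than isosceles triangles. We give a short first-moment proof of their theorem in all four of its forms. The set is obtained by keeping random residue classes modulo small primes. Applying the argument twice shows that $c$ can be replaced by a function tending to infinity.

## 1. Introduction

Let $A\subset\mathbb Z^2$ be finite. Let $\Box(A)$ be the number of ordered rectangles in $A$, that is, of quadruples $(k_1,k_2,k_3,k_4)\in A^4$ with
$$k_1+k_3=k_2+k_4,\qquad (k_2-k_1)\cdot(k_4-k_1)=0.$$
An isosceles triangle with apex $k$ is a triple $(a,b,k)$ with $|a-k|=|b-k|$, or equivalently $(b-a)\cdot(a+b-2k)=0$. For $k\in A$, let $\triangle^k(A)$ be the number of such triples with $a,b\in A$, and put $\triangle(A)=\sum_{k\in A}\triangle^k(A)$. Degenerate configurations are counted throughout.

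Write $G_N=\mathbb Z^2\cap[-N,N]^2$. Let $\mathfrak R(N)$ and $\mathfrak R^{\rm pin}(N)$ be the maxima of
$$\frac{\Box(A)}{\triangle(A)}\qquad\text{and}\qquad\frac{\Box(A)}{\#A\,\max_{k\in A}\triangle^k(A)}$$
over nonempty $A\subseteq G_N$. Let $\widetilde{\mathfrak R}(n)$ and $\widetilde{\mathfrak R}^{\rm pin}(n)$ be the suprema of the same ratios over all $n$-element sets $A\subset\mathbb Z^2$. The first ratio is always at least the second.

**Theorem 1** (Bennett, Kovač, Nakamura and Oliveira [1, Theorem 1.2]). *There is $c>0$ such that, for all sufficiently large $N$ and all sufficiently large integers $n$,*
$$\mathfrak R(N)\ge\mathfrak R^{\rm pin}(N)\ge(\log N)^{c/\log\log\log N},$$
$$\widetilde{\mathfrak R}(n)\ge\widetilde{\mathfrak R}^{\rm pin}(n)\ge(\log n)^{c/\log\log\log n}.$$

### Previous work

The Pach–Sharir bound [6] on the number of rectangles gives upper bounds $O(\log N)$ and $O(\log n)$ for these quantities. In [1], Theorem 1 is used to produce counterexamples to the Mizohata–Takeuchi conjecture for the paraboloid. That conjecture was first disproved by Cairo [3], and counterexamples with power loss, using different weights, appear in [4]. I know of no other proof of Theorem 1 and no earlier improvement of it.

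The proof in [1] uses the lattice points with $x^2+y^2\equiv1\pmod q$, a construction the authors credit to ChatGPT 5.5 Pro. It has two substantial parts:

- exact counts of rectangles and triangles on a circle over $\mathbb F_p$, using rotations and a quadratic character sum [1, Lemma 2.2];
- asymptotic formulas for sums over primitive vectors in each residue class modulo $q$, using Möbius inversion and partial summation with errors uniform in $q$ [1, Lemma 2.4].

### What is new

Our proof needs neither part. It rests on one observation: *a rectangle can collapse to two points modulo $p$ in two ways, but an isosceles triangle in only one.* Either pair of opposite sides of a rectangle can vanish, whereas only the base of the triangle can. A sparse random set of residues favours collapsed configurations, so it favours rectangles.

This replaces the geometry of the circle by a count of distinct vertices. Moreover, the gain in expectation occurs in each direction separately, so we never need to know how directions are distributed modulo $q$. A routine pigeonholing and padding argument then gives the pinned and exact-cardinality statements. Unlike the sets in [1], ours are not explicit.

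We keep two ideas from [1]: parametrising configurations by a primitive direction, and multiplying a constant gain over primes $p\equiv3\pmod4$. The only non-elementary input, also used in [1], is the prime number theorem for this progression [5, §§20–22]:
$$\#\{p\le y:\ p\equiv3\ (\mathrm{mod}\ 4)\}\sim\frac{y}{2\log y}.\tag{1}$$

Section 2 contains the whole proof of Theorem 1. Section 3 feeds its output back into the sieve and obtains the following stronger bound. Here $\log_j$ is the $j$-fold iterated logarithm.

**Theorem 2.** *There is $c>0$ such that, for all sufficiently large integers $n$,*
$$\mathfrak R^{\rm pin}(n),\ \widetilde{\mathfrak R}^{\rm pin}(n)\ \ge\ \exp\Big(c\,\frac{\log_2n}{\log_3n}\cdot\frac{\log_4n}{\log_5n}\Big).$$
*In particular, Theorem 1 holds for every fixed $c>0$.*

All constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ are absolute.

## 2. Proof of Theorem 1

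Throughout, $N$ is a real number larger than a suitable absolute constant.

### 2.1. Directions

Let $\|\cdot\|$ be the maximum norm, and put $w^\perp=(-w_2,w_1)$. Define
$$R(k,w,r,s)=\big(k,\ k+rw,\ k+rw+sw^\perp,\ k+sw^\perp\big),$$
$$T(k,w,r,s)=\Big(k+\frac{sw^\perp-rw}2,\ k+\frac{sw^\perp+rw}2,\ k\Big).$$
These formulas also make sense modulo any odd prime.

An integer vector is *primitive* if its coordinates are coprime. Any two orthogonal integer vectors can be written as $rw$ and $sw^\perp$ with $w$ primitive and $r,s\in\mathbb Z$; if both vanish, take $w=(1,0)$. Let $W$ be the set of primitive vectors with $\|w\|\le4N$. Applying this representation to $b-a$ and $a+b-2k$, we see that every isosceles triangle $(a,b,k)$ in $G_N$ has the form
$$T(k,w,r,s)\quad\text{with}\quad w\in W,\quad |r|,|s|\le 4N/\|w\|.\tag{2}$$
For given $w$, each of $r,s$ ranges over at most $12N/\|w\|$ consecutive integers.

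We also have
$$L:=\sum_{w\in W}\|w\|^{-2}\asymp\log N.\tag{3}$$
Indeed, there are $8j$ integer vectors of norm $j$, so the same sum over all nonzero integer vectors of norm at most $4N$ is $\asymp\log N$. Each such vector is a positive integer multiple of an element of $W$, so this larger sum lies between $L$ and $L\sum_{d\ge1}d^{-2}$.

By (2) and (3), for every $k\in G_N$,
$$\triangle^k(G_N)\le144N^2L\lesssim N^2\log N.\tag{4}$$

### 2.2. One prime

Let $p$ be an odd prime. Say that a random set $S\subseteq\mathbb F_p^2$ *has gain* $g>0$ if there is $\tau>0$ such that, for all $k,w\in\mathbb F_p^2$ with $w\ne0$,
$$\sum_{r,s\in\mathbb F_p}\mathbb P\big[R(k,w,r,s)\in S^4\big]\ge g\tau,\qquad
\sum_{r,s\in\mathbb F_p}\mathbb P\big[T(k,w,r,s)\in S^3\big]\le\tau.\tag{5}$$

**Lemma 1.** *Let $p\equiv3\pmod4$ be prime. Put each point of $\mathbb F_p^2$ in $S$ independently with probability $\theta=1/(2p)$. Then $S$ has gain $10/9$.*

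*Proof.* Since $-1$ is not a square modulo $p$, we have $\det(w,w^\perp)=w_1^2+w_2^2\ne0$. Thus $w,w^\perp$ is a basis, and the numbers of distinct vertices are as follows.

| | $r=s=0$ | $r=0,\ s\ne0$ | $r\ne0,\ s=0$ | $r,s\ne0$ |
|---|:-:|:-:|:-:|:-:|
| $R(k,w,r,s)$ | 1 | 2 | 2 | 4 |
| $T(k,w,r,s)$ | 1 | 2 | 3 | 3 |

Put $u=1-1/p$. The first sum in (5) is at least
$$\theta+2(p-1)\theta^2=\theta(1+u).$$
The second equals
$$\tau:=\theta+(p-1)\theta^2+p(p-1)\theta^3=\theta\big(1+\tfrac34u\big).$$
Since $u\ge2/3$, we have $1+u\ge\frac{10}9(1+\frac34u)$. ∎

### 2.3. Many primes

Call a set $A$ *$(N,K)$-good* if $A\subseteq G_N$ and
$$\Box(A)>K\big(\triangle(A)+9N^2\,\#A\big).$$
Such a set is necessarily nonempty.

**Lemma 2.** *Let $\mathcal P$ be a set of odd primes with product $q\le(\log N)^{1/3}$. Suppose that for each $p\in\mathcal P$ some random set $S_p\subseteq\mathbb F_p^2$ has gain $g_p$. Then there is an $(N,K)$-good set with $K\gtrsim\prod_{p\in\mathcal P}g_p$.*

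*Proof.* Choose the sets $S_p$ independently. Put $g=\prod g_p$ and $\tau=\prod\tau_p$, with $\tau_p$ as in (5). A point of $\frac12\mathbb Z^2$ *survives* if its reduction modulo $p$ lies in $S_p$ for every $p\in\mathcal P$. A tuple survives if all its entries do. Let $A$ be the set of surviving points of $G_N$.

A *block* is a product of two runs of $q$ consecutive integers. Fix $k\in G_N$ and $w\in W$. Being primitive, $w$ is nonzero modulo every prime. By independence and the Chinese remainder theorem, a sum of survival probabilities over a block is the product of the corresponding sums in (5). So, for every block $Q$,
$$\sum_{(r,s)\in Q}\mathbb P[R(k,w,r,s)\text{ survives}]\ge g\tau,\qquad
\sum_{(r,s)\in Q}\mathbb P[T(k,w,r,s)\text{ survives}]\le\tau.\tag{6}$$

It remains to count blocks. Put
$$x_w=\frac N{q\|w\|},\qquad H=\sum_{w\in W}x_w^2.$$
By (3), $H\gtrsim N^2(\log N)^{1/3}$. Hence $\#W\lesssim N^2=o(H)$.

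The ordered rectangles $R(k,w,r,s)$ with $k\in G_{N/3}$, $w\in W$ and $1\le r,s\le N/(3\|w\|)$ are distinct and lie in $G_N$. This range of $(r,s)$ contains $\lfloor x_w/3\rfloor^2\ge x_w^2/18-1$ disjoint blocks. Therefore
$$\mathbb E\,\Box(A)\ \ge\ g\tau\,\#G_{N/3}\,\big(H/18-\#W\big)\ \gtrsim\ g\tau N^2H.$$

The range of $(r,s)$ in (2) is covered by $\lceil12x_w\rceil^2\lesssim x_w^2+1$ blocks. Therefore
$$\mathbb E\,\triangle(A)\ \lesssim\ \tau\,\#G_N\,(H+\#W)\ \lesssim\ \tau N^2H.$$

Finally, $T(k,w,0,0)=(k,k,k)$, so by (6) each point of $G_N$ survives with probability at most $\tau$. Therefore
$$\mathbb E\,[9N^2\,\#A]\lesssim\tau N^4\lesssim\tau N^2H.$$

For a small absolute constant $c_0>0$, the random variable $\Box(A)-c_0g\,(\triangle(A)+9N^2\,\#A)$ thus has positive expectation. Some outcome makes it positive. ∎

### 2.4. Pinning and padding

**Lemma 3.** *If an $(N,K)$-good set exists, then $\mathfrak R^{\rm pin}(N)\gtrsim K/(\log\log N)^3$. If $n=9N^2$ is an integer, the same bound holds for $\widetilde{\mathfrak R}^{\rm pin}(n)$.*

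*Proof.* Let $A$ be $(N,K)$-good, and put $D(k)=\triangle^k(A)+9N^2$. Then $\Box(A)>K\sum_{k\in A}D(k)$. By (4), $9N^2\le D(k)\lesssim N^2\log N$. So we can partition $A$ into $J\lesssim\log\log N$ nonempty classes $A_j$, on each of which $D$ varies by a factor of at most $2$.

We use the standard identity (see [2] or [1, Lemma 4.1])
$$\Box(A)=\int_{[0,1]^3}\Big|\sum_{k\in A}e^{2\pi i(x\cdot k+t|k|^2)}\Big|^4\,dx\,dt.$$
It follows by expanding the fourth power, because $k_1+k_3=k_2+k_4$ implies
$$|k_1|^2+|k_3|^2-|k_2|^2-|k_4|^2=2(k_2-k_1)\cdot(k_4-k_1).$$
Since $|z_1+\dots+z_J|^4\le J^3\sum_j|z_j|^4$, the identity gives $\Box(A)\le J^3\sum_j\Box(A_j)$. Hence some class $B$ satisfies
$$\Box(B)\ \ge\ \frac K{J^3}\sum_{k\in B}D(k)\ \ge\ \frac K{2J^3}\,\#B\cdot D^*,\qquad\text{where } D^*=\max_{k\in B}D(k).\tag{7}$$
As $\triangle^k(B)\le D^*$ for all $k\in B$, the first claim follows.

For the second claim, note that $\#B\le(2N+1)^2\le n$. Thus $m=\lfloor n/\#B\rfloor$ is at least $n/(2\,\#B)$. We take $m+1$ translates $B+v_1,\dots,B+v_{m+1}$ in general position, as follows.

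For $a,b,k\in B$ and indices $i,j,l$, not all equal, with $(a,i)\ne(b,j)$, consider
$$|a+v_i-k-v_l|^2-|b+v_j-k-v_l|^2.$$
This is a nonzero polynomial in the coordinates of the $v$'s. Indeed, if $i\ne j$, its quadratic part is nonzero. If $i=j\ne l$, its linear part is $2(a-b)\cdot(v_i-v_l)$ with $a\ne b$. Choose integer vectors $v_1,\dots,v_{m+1}$ at which none of these finitely many polynomials vanishes. Then the translates are disjoint, and every isosceles triangle in their union with distinct base points lies in a single translate.

Let $B'$ consist of the first $m$ translates and $n-m\,\#B$ points of the last. Then $\#B'=n$ and $\Box(B')\ge m\,\Box(B)$. A point $k+v_l\in B'$ is the apex of at most $\triangle^k(B)+n\le D^*$ isosceles triangles in $B'$. By (7),
$$\widetilde{\mathfrak R}^{\rm pin}(n)\ge\frac{m\,\Box(B)}{nD^*}\ge\frac K{4J^3}.\qquad∎$$

### 2.5. Choice of primes

Put $y=\log\log N$, and let $\mathcal P$ be the set of primes $p\equiv3\pmod4$ in $(y/2,y]$. By (1), $\#\mathcal P\sim y/(4\log y)$. The product of these primes therefore satisfies
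$$q\le y^{\#\mathcal P}=(\log N)^{1/4+o(1)}\le(\log N)^{1/3}.$$
Lemmas 1 and 2 give an $(N,K)$-good set with $K\gtrsim(10/9)^{\#\mathcal P}$. Thus, for every large real $N$,
$$\text{there is an $(N,K)$-good set with}\quad \log K\gtrsim\frac{\log_2N}{\log_3N}.\tag{8}$$

Now apply Lemma 3. Its loss $(\log\log N)^3=\exp(3\log_3N)$ is negligible, so
$$\mathfrak R^{\rm pin}(N)\ge\exp\Big(c\,\frac{\log_2N}{\log_3N}\Big)=(\log N)^{c/\log\log\log N}.$$
For a large integer $n$, take $N=\sqrt n/3$ and use the second part of Lemma 3. Since $\log_jN\sim\log_jn$ for $j\ge2$, this gives the bound for $\widetilde{\mathfrak R}^{\rm pin}(n)$. Theorem 1 is proved. ∎

## 3. Proof of Theorem 2

A good set at a small scale can itself serve as a set of residues, with a gain much larger than $10/9$.

**Lemma 4.** *Let $p\equiv3\pmod4$ be prime and put $M=\sqrt p/3$. If an $(M,K)$-good set $B$ exists, then some random subset of $\mathbb F_p^2$ has gain $K$.*

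*Proof.* Squared distances in $B$ are at most $8M^2<p$. So reduction modulo $p$ is injective on $B$, and two squared distances in $B$ that are congruent modulo $p$ are equal. Identify $\mathbb F_p^2$ with the field $F=\mathbb F_p[i]$, so that $w^\perp=iw$, and regard $B$ as a subset of $F$. The symbols $\Box(B)$ and $\triangle(B)$ still denote the counts in $\mathbb Z^2$.

Choose $(\lambda,\mu)\in F^\times\times F$ uniformly, and put
$$S=\{z\in F:\lambda z+\mu\in B\}.$$
The map $z\mapsto\lambda z+\mu$ sends $R(k,w,r,s)$ to $R(\lambda k+\mu,\lambda w,r,s)$, and likewise for $T$. For fixed $k$ and $w\ne0$, the pair $(\lambda k+\mu,\lambda w)$ is uniform on $F\times F^\times$.

Hence the two sums in (5) equal $X/(p^2(p^2-1))$ and $Y/(p^2(p^2-1))$. Here $X$ and $Y$ count the quadruples $(k,w,r,s)\in F\times F^\times\times\mathbb F_p\times\mathbb F_p$ with $R(k,w,r,s)\in B^4$ and with $T(k,w,r,s)\in B^3$, respectively.

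Every lattice rectangle in $B$ is $R(k,w,r,s)$ for some primitive $w$. It contributes the $p-1$ quadruples $(k,\alpha w,r/\alpha,s/\alpha)$ with $\alpha\in\mathbb F_p^\times$. Thus
$$X\ge(p-1)\,\Box(B).$$

Now suppose $T(k,w,r,s)=(a,b,k)\in B^3$. Both $|a-k|^2$ and $|b-k|^2$ are congruent to $(r^2+s^2)(w\cdot w)/4$ modulo $p$. They are therefore equal, and $(a,b,k)$ is counted by $\triangle(B)$.

This triple determines $k$, $rw$ and $sw^\perp$. Unless $a=b=k$, it determines $w$ up to a factor in $\mathbb F_p^\times$, and so arises from at most $p-1$ quadruples. Each triple $(k,k,k)$ arises from $p^2-1=(p-1)+p(p-1)$ quadruples. Thus
$$0<Y\le(p-1)\big(\triangle(B)+p\,\#B\big).$$
Since $p=9M^2$ and $B$ is $(M,K)$-good, we get $X\ge KY$. ∎

*Proof of Theorem 2.* Take $\mathcal P$ as in Section 2.5. For $p\in\mathcal P$, the scale $M=\sqrt p/3$ satisfies $M\asymp(\log_2N)^{1/2}$. By (8) at scale $M$ and Lemma 4, some random subset of $\mathbb F_p^2$ has gain $g_p$ with
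$$\log g_p\gtrsim\frac{\log_2M}{\log_3M}\asymp\frac{\log_4N}{\log_5N}.$$
Since $\#\mathcal P\asymp\log_2N/\log_3N$, Lemma 2 gives an $(N,K)$-good set with
$$\log K\gtrsim\frac{\log_2N}{\log_3N}\cdot\frac{\log_4N}{\log_5N}.$$
Apply Lemma 3, with $N=n$ for $\mathfrak R^{\rm pin}(n)$ and with $N=\sqrt n/3$ for $\widetilde{\mathfrak R}^{\rm pin}(n)$. Its loss is again negligible. ∎

## References

1. J. Bennett, V. Kovač, S. Nakamura and I. Oliveira, *Rectangles, triangles and Schrödinger waves*, arXiv:2606.30178 (2026).
2. J. Bourgain, *Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. Schrödinger equations*, Geom. Funct. Anal. 3 (1993), 107–156.
3. H. Cairo, *A counterexample to the Mizohata–Takeuchi conjecture*, arXiv:2502.06137 (2025).
4. H. Cairo, I. Gottlieb Fenves, V. Kovač, I. Oliveira, D. Zakharov and R. Zhang, *Power loss for the local Mizohata–Takeuchi estimate on smooth hypersurfaces*, arXiv:2611.22465 (2026).
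5. H. Davenport, *Multiplicative Number Theory*, 3rd ed., Graduate Texts in Mathematics 74, Springer, 2000.
6. J. Pach and M. Sharir, *Repeated angles in the plane and related problems*, J. Combin. Theory Ser. A 59 (1992), 12–22.
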